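\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Twistor spaces of algebraic dimension two]
{Twistor spaces of algebraic dimension two: the non-simply connected case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact twistor spaces of algebraic dimension two which are not simply connected. The corresponding self-dual manifolds are exactly those which are finitely covered, conformally, by a Riemannian product of a circle and a round $3$-sphere. In particular, if $n\ge1$ there is no twistor space of algebraic dimension two over $(S^1\times S^3)\#n\CP^2$. This settles the existence problem for the second of the two alternatives in Fujiki's theorem on the topology of such spaces.
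\end{abstract}
\maketitle

\section{Introduction}

Hitchin \cite{Hi81} proved that only two compact twistor spaces are K\"ahler. Many others carry non-constant meromorphic functions, and it is natural to ask what the algebraic dimension $a(Z)$ of a twistor space $Z$ says about the underlying self-dual manifold $M$. For the largest value $a(Z)=3$, Campana \cite{C91} showed that $M$ is homeomorphic to a connected sum $n\CP^2$ of $n\ge0$ complex projective planes. For the next value $a(Z)=2$, Fujiki \cite{F02} proved that one of the following holds:
\begin{enumerate}
\item[(A)] $M$ is homeomorphic to $n\CP^2$ for some $n$;
\item[(B)] a finite unramified covering of $M$ is homeomorphic to $(S^1\times S^3)\#n\CP^2$ for some $n\ge0$.
\end{enumerate}

In both cases there remains the problem of deciding which $n$ occur. For (A), examples with $n=4$ were found by Campana and Kreussler \cite{CK99}, and restrictions for $n>4$ were obtained by Honda and Kreussler \cite{HK17}. For (B), Pontecorvo \cite{P91} found an example with $n=0$, coming from a conformally flat Hopf surface, and the algebraic reductions of the twistor spaces of Hopf surfaces were investigated by Fujiki \cite{F00}. When $n\ge1$, the manifold $(S^1\times S^3)\#n\CP^2$ carries many self-dual metrics, for instance those of LeBrun \cite{LB91} and Fujiki--Pontecorvo \cite{FP10}. Whether any self-dual metric on it has a twistor space of algebraic dimension two was left open; the question is recorded in \cite{Ho}.

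The purpose of this paper is to answer this question, and to determine not only the topology but also the conformal structure in case (B). We show that \emph{the twistor space of a compact self-dual manifold which is not simply connected has algebraic dimension two if and only if the manifold has a finite covering which is conformal to a Riemannian product $S^1\times S^3$} (Theorem \ref{thm:main}). Thus only $n=0$ occurs in (B), and up to finite coverings Pontecorvo's construction gives all the examples. No assumption is made on the scalar curvature, on symmetries, or on the half-anticanonical system. We prove nothing new about case (A).

The algebraic reduction of $Z$ is an elliptic fibration, but it is only meromorphic, and we have no control over its degenerate fibers or its indeterminacy locus. Instead of analyzing these, we remove them, and compare $Z$ with all its finite coverings at once. The signature of the $4$-manifold is multiplied by the degree of the covering, while the second Betti number turns out to stay bounded. The boundedness on the open part is a general property of torus bundles, in the spirit of L\"uck's argument for mapping tori \cite{Lu94}. On the removed part it is the twistor lines that give the bound.

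In Section \ref{s:div} we show that a prime divisor of degree $d$ splits into at most $d$ components in any unramified covering of a twistor space (Proposition \ref{prop:split}). This is an elementary statement of weak Lefschetz type; compare Nori \cite{N83}.

In Section \ref{s:red} we see that the algebraic reduction is a torus bundle on a Zariski open subset of $Z$. We then prove that the fundamental group of a fiber generates a subgroup of finite index in $\pi_1(Z)$ (Proposition \ref{prop:index}). The consequence that $\pi_1(Z)$ is virtually abelian is already contained in Fujiki's theorem.

Section \ref{s:betti} contains the main step, which is a uniform bound for the second Betti numbers of all finite coverings of $Z$ (Proposition \ref{prop:bound}). If the fundamental group is infinite, this forces $M$ to be conformally flat.

In the final section we complete the classification by means of a theorem of Kuiper. As an application we show that among compact anti-self-dual Hermitian surfaces, only Hopf surfaces can have a twistor space of algebraic dimension greater than one.

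\vspace{3mm}
\noindent
{\bf Notation.}
A self-dual manifold is a connected oriented $4$-manifold $M$ with a conformal structure satisfying $W^-=0$. Its twistor space $Z$ is a complex threefold with a $C^\infty$ fibration $\varpi:Z\to M$, whose fibers, the twistor lines, are smooth rational curves with normal bundle $\mathscr O(1)^{\oplus2}$ \cite{AHS}. Coverings are always unramified and connected. Since $\pi_1(Z)\simeq\pi_1(M)$, every covering of $Z$ is the twistor space of the corresponding covering of $M$. For compact $M$ we write $\tau(M)$ for the signature, and we have $b_2(Z)=b_2(M)+1$ by the Leray--Hirsch theorem. A Zariski open subset means the complement of a closed analytic subset. We use freely that the algebraic dimension does not change under finite coverings.

\section{Divisors on twistor spaces and their coverings}\label{s:div}

\subsection{The degree of a divisor}
Let $Z$ be the twistor space of a self-dual manifold $M$, which in this subsection need not be compact. For a divisor $D$ on $Z$, let $\deg D$ be the degree of the line bundle $\mathscr O_Z(D)$ on a twistor line. As $M$ is connected, this does not depend on the line. The following fact is well known in the compact case. We include the proof because we need it for infinite coverings.

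\begin{lemma}\label{lem:deg}
If $D$ is a non-zero effective divisor on $Z$, then $\deg D\ge1$.
\end{lemma}

\begin{proof}
Take a point $z$ of $D$. Let $L$ be the twistor line through $z$ and $N\simeq\mathscr O(1)^{\oplus2}$ its normal bundle. Since $H^1(N)=0$, Kodaira's theorem \cite{K62} shows that the small deformations of $L$ in $Z$ are parametrized by a manifold with tangent space $H^0(N)$. The evaluation $H^0(N)\to N_z$ is surjective, so the deformations which pass through $z$ form a submanifold with tangent space $H^0(N(-z))$.

For $z'\in L\setminus\{z\}$, the evaluation $H^0(N(-z))\to N_{z'}$ is also surjective. Hence the deformations through $z$ sweep out a neighborhood of $z'$, and one of them, say $L'$, is not contained in $D$. It meets $D$ at $z$ and is homologous to $L$. Therefore $\deg D=D\cdot L'\ge1$.
\end{proof}

\subsection{Inverse images of a prime divisor}
From now on $M$ is compact. The point of the next proposition is that the bound does not involve the degree of the covering.

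\begin{proposition}\label{prop:split}
Let $D\subset Z$ be a prime divisor of degree $d$.
\begin{enumerate}
\item[(i)] For any covering $p:Z'\to Z$, finite or infinite, $p^{-1}(D)$ has at most $d$ irreducible components.
\item[(ii)] Let $D^\circ$ be a non-empty Zariski open subset of $D$ which consists of smooth points of $D$. Then the image of $\pi_1(D^\circ)\to\pi_1(Z)$ has index at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $p$ sends each twistor line of $Z'$ isomorphically onto a twistor line of $Z$, so $\deg p^*D=d$. Let $D_1,\dots,D_r$ be distinct irreducible components of $p^{-1}(D)$. Then $p^*D-\sum_i D_i$ is effective or zero, and Lemma \ref{lem:deg} applied to $Z'$ gives
$$
d\ \ge\ \sum_{i=1}^r\deg D_i\ \ge\ r.
$$
This proves (i).

For (ii), let $p$ be the universal covering. The index in question is the number of connected components of $p^{-1}(D^\circ)$. An irreducible analytic space remains connected after a proper analytic subset is removed. So each irreducible component of $p^{-1}(D)$ meets $p^{-1}(D^\circ)$ in a connected set, and (ii) follows from (i).
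\end{proof}

\section{Analysis of the algebraic reduction}\label{s:red}

Throughout this section and the next we suppose that $a(Z)=2$.

\subsection{A torus bundle on a Zariski open subset}\label{ss:bundle}
Take an algebraic reduction of $Z$ (see \cite[\S\S 3, 12]{U75}). It consists of a compact complex manifold $Y$, a bimeromorphic holomorphic map $\mu:Y\to Z$, and a surjective holomorphic map $f:Y\to B$ with connected fibers onto a smooth projective surface, such that every meromorphic function on $Y$ is pulled back from $B$. The following is standard.

\begin{lemma}\label{lem:ell}
General fibers of $f$ are elliptic curves, and no proper analytic subset of $Y$ is mapped onto $B$.
\end{lemma}

\begin{proof}
Suppose that a line bundle $\mathscr L$ on $Y$ has positive degree on a general fiber. For large $k$ the coherent sheaf $f_*\mathscr L^{k}$ has rank at least two. As $B$ is projective, this sheaf becomes globally generated after tensoring with a sufficiently ample line bundle $\mathscr A$. Hence $\mathscr L^k\otimes f^*\mathscr A$ has two sections which are linearly independent on a general fiber. Their ratio is a meromorphic function which does not come from $B$, a contradiction.

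Applying this to $\mathscr L^{-1}$ as well, we find that every line bundle on $Y$ has degree zero on a general fiber. For $K_Y$ this means that the fiber has genus one. A proper analytic subset mapped onto $B$ would contain a prime divisor mapped onto $B$, and such a divisor has positive degree on a general fiber.
\end{proof}

Let $X\subset Y$ be the exceptional set of $\mu$. By Lemma \ref{lem:ell} and Remmert's proper mapping theorem, $f(X)$ is a proper algebraic subset of $B$. Fix a proper algebraic subset $\Delta\subset B$ which contains $f(X)$ and all critical values of $f$, and put
\begin{equation}\label{eq:open}
U:=B\setminus\Delta,\qquad A:=\mu\big(f^{-1}(\Delta)\big),\qquad Z^\circ:=Z\setminus A.
\end{equation}
Then $A$ is a proper analytic subset of $Z$. Since $X\subset f^{-1}(\Delta)$, we have $\mu^{-1}(A)=f^{-1}(\Delta)$, and $\mu$ identifies $f^{-1}(U)$ with $Z^\circ$. We thus obtain a proper holomorphic submersion
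\begin{equation}\label{eq:bundle}
f^\circ:Z^\circ\lra U,
\end{equation}
which is a $C^\infty$ fiber bundle with fiber a real $2$-torus.

Write $G:=\pi_1(Z)$, and let $H\subset G$ be the image of the fundamental group of a fiber $E$ of \eqref{eq:bundle}. This is an abelian group generated by two elements. The image of $\pi_1(E)$ in $\pi_1(Z^\circ)$ is normal by the homotopy exact sequence. Moreover $\pi_1(Z^\circ)\to G$ is surjective, because $A$ has real codimension at least two. Therefore $H$ is a normal subgroup of $G$, and it does not depend on the choice of the fiber.

\subsection{The fundamental group}
We now apply Proposition \ref{prop:split} to the surface swept out by the fibers of $f^\circ$ which meet a given twistor line.

\begin{proposition}\label{prop:index}
The subgroup $H$ has finite index in $G$.
\end{proposition}

\begin{proof}
Let $L$ be a twistor line through a point of $Z^\circ$. Its strict transform in $Y$ is isomorphic to $L$, so $f$ induces a holomorphic map $\varphi:L\to B$. This map is not constant, since the fibers of $f^\circ$ are elliptic curves while $L$ is rational. Let $\ell:=\varphi(L)$, which is an irreducible curve not contained in $\Delta$, and let $e$ be the degree of $\varphi:L\to\ell$.

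By removing finitely many points from $\ell$, we obtain a smooth curve $\ell^\circ\subset U$ such that $L^\circ:=\varphi^{-1}(\ell^\circ)\to\ell^\circ$ is an unramified covering. Put
$$
D^\circ:=(f^\circ)^{-1}(\ell^\circ)\subset Z^\circ .
$$
This is a connected smooth surface which contains $L^\circ$, and it is a torus bundle over $\ell^\circ$. Its closure $D$ in $Z$ is the image under $\mu$ of an irreducible component of $f^{-1}(\ell)$, and so is a prime divisor. The set $D\setminus D^\circ$ is the union of $D\cap A$ and finitely many fibers of $f^\circ$. Hence $D^\circ$ is a Zariski open subset of $D$ consisting of smooth points.

Take a base point on $L^\circ$, and let $E$ be the fiber through it. Let $\Pi\subset\pi_1(D^\circ)$ be the subgroup generated by the images of $\pi_1(E)$ and $\pi_1(L^\circ)$. We have the exact sequence
$$
\pi_1(E)\lra\pi_1(D^\circ)\lra\pi_1(\ell^\circ)\lra1,
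$$
and the image of $\pi_1(L^\circ)$ in $\pi_1(\ell^\circ)$ has index $e$. Hence $\Pi$ has index $e$ in $\pi_1(D^\circ)$.

On the other hand, $\pi_1(L^\circ)\to G$ factors through $\pi_1(L)=1$. So the image of $\Pi$ in $G$ is exactly $H$, and $H$ has index at most $e$ in the image of $\pi_1(D^\circ)$. By Proposition \ref{prop:split} (ii) we conclude that $[G:H]\le e\deg D$.
\end{proof}

\section{Bounding the second Betti numbers of the coverings}\label{s:betti}

We keep the notation of the last section. Being a smooth quasi-projective variety, $U$ has the homotopy type of a finite CW complex. Fix such a complex, and let $c_i$ be the number of its $i$-cells. Let $A_1,\dots,A_s$ be the two-dimensional irreducible components of the analytic set $A$ in \eqref{eq:open}. All these data depend only on $Z$ and the choices made in Section \ref{ss:bundle}.

\begin{proposition}\label{prop:bound}
For every finite covering $p:Z'\to Z$ we have
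\begin{equation}\label{eq:bound}
b_2(Z')\ \le\ [G:H]\,(c_0+2c_1+c_2)+\sum_{i=1}^s\deg A_i .
\end{equation}
In particular, $b_2(Z')$ is bounded independently of the covering.
\end{proposition}

\begin{proof}
Put $A':=p^{-1}(A)$ and $V:=Z'\setminus A'$. The exact sequence
$$
H^2(Z',V;\QQ)\lra H^2(Z';\QQ)\lra H^2(V;\QQ)
$$
gives
\begin{equation}\label{eq:two}
b_2(Z')\le b_2(V)+\dim H^2(Z',V;\QQ).
\end{equation}
We estimate the two terms separately.

First, the composition $g:=f^\circ\circ p:V\to U$ is a proper submersion, hence a $C^\infty$ fiber bundle. Its fiber $p^{-1}(E)$ is a disjoint union of finite coverings of the torus $E$, each of which is again a torus. Let $r$ be the number of these tori. If $K\subset G$ is the subgroup corresponding to $p$, then $r$ is the number of orbits of $H$ on $G/K$. As $H$ is normal,
$$
r=[G:HK]\le[G:H],
$$
which is finite by Proposition \ref{prop:index}. The local systems $R^qg_*\QQ$ for $q=0,1,2$ have ranks $r$, $2r$ and $r$ respectively. For a local system $\mathbb V$ on $U$, cellular cochains give $\dim H^i(U,\mathbb V)\le c_i\operatorname{rank}\mathbb V$. Therefore the Leray spectral sequence of $g$ yields
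\begin{equation}\label{eq:first}
b_2(V)\le\sum_{i+q=2}\dim H^i(U,R^qg_*\QQ)\le[G:H]\,(c_0+2c_1+c_2).
\end{equation}

Next, $Z'$ is a compact oriented manifold of real dimension six, so Alexander--Lefschetz duality gives
$$
H^2(Z',V;\QQ)\simeq H_4(A';\QQ).
$$
Since $A'$ is a compact analytic set of complex dimension at most two, the right-hand side has a basis formed by the fundamental classes of the two-dimensional irreducible components of $A'$. These are precisely the irreducible components of $p^{-1}(A_1),\dots,p^{-1}(A_s)$. By Proposition \ref{prop:split} (i), we obtain
\begin{equation}\label{eq:second}
\dim H^2(Z',V;\QQ)\le\sum_{i=1}^s\deg A_i .
\end{equation}
The inequality \eqref{eq:bound} follows from \eqref{eq:two}, \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{remark}
It is essential to count divisors on $Z$ itself and not on the model $Y$. If the indeterminacy locus contains a smooth rational curve, then the exceptional divisor over this curve has $k$ disjoint lifts to a covering of degree $k$. So this argument gives no bound for the second Betti numbers of the coverings of $Y$. In $Z$ such a curve has complex codimension two, and it does not contribute to \eqref{eq:second}.
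\end{remark}

The bound has the following consequence for the metric.

\begin{proposition}\label{prop:flat}
If $a(Z)=2$ and $\pi_1(M)$ is infinite, then $M$ is conformally flat.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:index}, $H$ is an infinite finitely generated abelian group of finite index in $G$. Hence $G$ has subgroups of arbitrarily large finite index. Let $M'\to M$ be a covering of finite degree $k$, with twistor space $Z'$. The signature is multiplicative under finite coverings, so
$$
k\,|\tau(M)|=|\tau(M')|\le b_2(M')=b_2(Z')-1.
$$
By Proposition \ref{prop:bound} the right-hand side is bounded while $k$ is not. Therefore $\tau(M)=0$. Since $W^-=0$, the signature formula
$$
12\pi^2\,\tau(M)=\int_M\big(|W^+|^2-|W^-|^2\big)\,d\mathrm{vol}
$$
shows that $W^+$ also vanishes identically.
\end{proof}

\section{Determination of the conformal structure}\label{s:main}

\subsection{Twistor spaces of Hopf manifolds}
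For $0<r<1$ and $\rho\in SO(4)$, let $M_{r,\rho}$ be the quotient of $\RR^4\setminus\{0\}$ by the group generated by the similarity $r\rho$, with its flat conformal structure and either orientation. Let $Z_{r,\rho}$ be its twistor space. If $\rho=1$, then $M_{r,\rho}$ is conformal to the product of a circle of length $-\log r$ and the unit $3$-sphere. The following computation is not new (see \cite{P91,F00}), and we reproduce it for completeness.

\begin{proposition}\label{prop:hopf}
We have $a(Z_{r,\rho})=2$ if and only if $\rho$ has finite order.
\end{proposition}

\begin{proof}
Choose an isometric identification of $\RR^4$ with $\HH\subset\HH\mathbb P^1$ under which the twistor fibration is the standard map $\CP^3\to\HH\mathbb P^1$. After a rotation we may suppose that $\rho(q)=e^{i\theta_1}qe^{-i\theta_2}$. Then $\rho$ has finite order exactly when $\theta_1,\theta_2\in\pi\QQ$. The space $Z_{r,\rho}$ is the quotient of
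$$
\Omega:=\CP^3\setminus\big(\{z_0=z_1=0\}\cup\{z_2=z_3=0\}\big)
$$
by the group generated by
$$
\gamma:=\operatorname{diag}\big(re^{i\theta_1},\,re^{-i\theta_1},\,e^{i\theta_2},\,e^{-i\theta_2}\big).
$$

By Levi's extension theorem, every meromorphic function on $\Omega$ is rational. Write a $\gamma$-invariant rational function as $P/Q$ with coprime homogeneous polynomials. Then $P$ and $Q$ are eigenvectors of $\gamma$ with the same eigenvalue. Dividing both by a monomial which occurs in $Q$, we see that the function field of $Z_{r,\rho}$ is generated by the invariant Laurent monomials $z_0^{k_0}z_1^{k_1}z_2^{k_2}z_3^{k_3}$ of degree zero.

As $r\ne1$, invariance forces $k_0+k_1=0$, and then $k_2+k_3=0$. Hence $a(Z_{r,\rho})$ is the rank of the group
$$
\big\{(k_0,k_2)\in\ZZ^2\ \big|\ k_0\theta_1+k_2\theta_2\in\pi\ZZ\big\}.
$$
This rank is two if and only if $\theta_1,\theta_2\in\pi\QQ$.
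\end{proof}

When $\rho=1$, the algebraic reduction is the holomorphic map
\begin{equation}\label{eq:principal}
Z_{r,1}\lra\CP^1\times\CP^1,\qquad z\longmapsto\big((z_0:z_1),(z_2:z_3)\big),
\end{equation}
which is a principal bundle under the elliptic curve $\CC^*/\langle r\rangle$.

\subsection{The classification}
We need a theorem of Kuiper \cite{Ku50}, which was extended to the virtually nilpotent case by Goldman \cite{G83}: \emph{if a compact conformally flat manifold of dimension $m\ge3$ has abelian fundamental group, then its universal covering is conformally equivalent to $S^m$, $\RR^m$ or $\RR^m\setminus\{0\}$.} Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $M$ be a compact self-dual manifold which is not simply connected, and $Z$ its twistor space. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $a(Z)=2$.
\item[(ii)] A finite covering of $M$ is conformally equivalent to the Riemannian product of a circle (of some length) and the unit $3$-sphere.
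\end{enumerate}
If these hold, a finite covering of $Z$ is biholomorphic to the total space of the principal elliptic bundle \eqref{eq:principal} for some $r$.
\end{theorem}

\begin{proof}
That (ii) implies (i), as well as the last assertion, follows from Proposition \ref{prop:hopf} and \eqref{eq:principal}.

Suppose (i). Since $M$ is not simply connected, we are in case (B) of Fujiki's theorem \cite{F02} as stated in the introduction, so $G=\pi_1(M)$ is infinite. (This is the only use of that theorem in the proof.) By Proposition \ref{prop:flat}, $M$ is conformally flat. By Proposition \ref{prop:index}, it has a finite covering whose fundamental group $H$ is abelian and generated by two elements. So Kuiper's theorem applies to the universal covering $\tilde M$.

As $G$ is infinite, $\tilde M$ is not $S^4$. Suppose that $\tilde M=\RR^4$. By Liouville's theorem $H$ acts by similarities, and these are isometries because they have no fixed points. By Bieberbach's theorem $H$ then contains $\ZZ^4$, which is impossible. Therefore $\tilde M=\RR^4\setminus\{0\}$.

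Again by Liouville's theorem, $G$ acts by orientation-preserving M\"obius transformations which preserve the set $\{0,\infty\}$. A subgroup of index at most two fixes both points, and its elements are of the form $r\rho$ with $r>0$ and $\rho\in SO(4)$. Only finitely many of them have $r=1$, since the action is properly discontinuous. Hence $G$ contains an element $r\rho$ with $0<r<1$, and $M_{r,\rho}$ is a covering of $M$. This covering is finite because $M_{r,\rho}$ is compact.

It follows that $a(Z_{r,\rho})=2$. By Proposition \ref{prop:hopf} we have $\rho^k=1$ for some $k\ge1$. Then $M_{r^k,1}$ is a finite covering of $M$, which proves (ii).
\end{proof}

\subsection{Some consequences}
We first answer the question raised in the introduction.

\begin{corollary}\label{cor:sum}
Let $M$ be a compact self-dual manifold which is neither simply connected nor conformally flat. Then its twistor space satisfies $a(Z)\le1$. In particular this holds for every self-dual metric on a manifold which has a finite covering homeomorphic to $(S^1\times S^3)\#n\CP^2$ with $n\ge1$.
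\end{corollary}

\begin{proof}
The value $a(Z)=3$ is excluded by Campana's theorem \cite{C91}, and $a(Z)=2$ by Theorem \ref{thm:main}. The manifolds in the second assertion have infinite fundamental group and non-zero signature, so they are neither simply connected nor conformally flat.
\end{proof}

Next, a Hermitian metric on a complex surface which is anti-self-dual for the complex orientation is self-dual for the opposite one, and so has a twistor space. Pontecorvo's example \cite{P91} arises in this way from a Hopf surface. The following shows that no other kind of surface gives such an example.

\begin{corollary}\label{cor:herm}
Let $S$ be a compact complex surface with an anti-self-dual Hermitian metric, and $Z$ the twistor space. If $S$ is not a Hopf surface, then $a(Z)\le1$.
\end{corollary}

\begin{proof}
Suppose $a(Z)\ge2$. If $S$ were simply connected, it would be homeomorphic to $n\CP^2$ by \cite{C91,F02}. Its intersection form would then be definite, and in fact negative definite for the complex orientation, since $\tau\le0$ for an anti-self-dual metric. But a compact complex surface with even first Betti number has $b^+=2p_g+1>0$.

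So $S$ is not simply connected, and $a(Z)=2$ by \cite{C91}. By Theorem \ref{thm:main}, $S$ is finitely covered by $S^1\times S^3$. Hence $b_2(S)=0$, and $\pi_1(S)$ has an infinite cyclic subgroup of finite index. By a theorem of Kodaira \cite{K68}, a compact complex surface with these two properties is a Hopf surface.
\end{proof}

In particular the bound $a(Z)\le1$ holds for all anti-self-dual Hermitian metrics on class VII surfaces with $b_2>0$, including those of \cite{LB91,FP10}.

\end{document}
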